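\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage[pdfborder={0 0 0}]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\msft}[1]{\M_{\texttt{SFT}}(#1)}
\newcommand{\define}[1]{\textbf{#1}}

\title{Medvedev degrees of subshifts on groups through counter machines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Barbieri and Carrasco-Vargas classified the Medvedev degrees of subshifts of finite type on virtually polycyclic groups, and on direct products and branch groups with decidable word problem. Their argument reduces these cases to Simpson's theorem on $\ZZ^2$, which carries most of the difficulty.

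We give a short proof of the classification, Simpson's theorem included. A configuration holds a single run of a counter machine, with one instruction on each level of a dyadic hierarchy of columns, and the counters are stored as densities. No space-time diagrams or self-simulating tilings are needed.
\end{abstract}

\section{Introduction}

A nonempty subshift of finite type (SFT) need not contain a computable configuration \cite{Hanf,Myers}. Its Medvedev degree records how hard it is to produce one of its configurations. For a finitely generated group $G$, let $\msft{G}$ be the set of degrees of nonempty $G$-SFTs.

The main classification theorem of Barbieri and Carrasco-Vargas \cite[Theorem 5.4]{BC} is a dichotomy for virtually polycyclic groups: $\msft{G}$ is reduced to the zero degree if $G$ is virtually cyclic, and consists of all $\Pi_1^0$ degrees otherwise. They also obtain all $\Pi_1^0$ degrees for direct products of two infinite groups and for branch groups, when the word problem is decidable. The purpose of this article is to give a simpler proof of these results.

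\subsubsection*{State of the art}

The proofs in \cite{BC} start from the case $G=\ZZ^2$, which is a theorem of Simpson \cite{Simpson}. His proof builds on the tilings of Robinson \cite{Robinson} and Myers \cite{Myers}. Other proofs use the fixed-point construction of Durand, Romashchenko and Shen \cite{DRS}, most recently that of Callard, Guillon, Paviet Salomon and Vanier \cite{CGPV}. Each of these arguments sets up computation zones of unbounded size, draws a computation in every zone, and makes all the zones agree on their input.

To pass from $\ZZ^2$ to other groups, \cite{BC} uses invariance under commensurability, the decidability of subgroup membership in polycyclic groups, Seward's theorem on translation-like actions \cite{Seward}, and its computable version \cite{Carrasco}.

\subsubsection*{Main results}

We prove the polycyclic dichotomy (Theorem~\ref{thm:polycyclic}) without using any of the results just listed. We do the same for all the statements of \cite{BC} on direct products and branch groups (Theorem~\ref{thm:products} and Corollary~\ref{cor:branch}). The dichotomy needs two textbook facts: counter machines compute all computable functions, and virtually polycyclic groups are virtually poly-$\ZZ$.

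The main simplification takes place in the plane (Theorem~\ref{thm:plane}). Five rules and their mirror images sort the columns into levels $C_0,C_1,\dots$, where $C_n$ is an arithmetic progression of difference $2^{n+1}$. \emph{We use the level as time.} The columns of $C_n$ carry the $n$-th instruction of a run, and a counter has value $c$ at time $n$ when a proportion $2^{-c}$ of them is marked. One step of the machine is then checked by a finite automaton which reads a row and counts up to four. Level $0$ is present in every configuration, so the start of the run can be imposed directly. There is only one run, so nothing has to be synchronized.

The passage to other groups is made by a single statement (Proposition~\ref{prop:transfer}). For polycyclic groups its hypothesis is read off a normal form. For products it follows from an elementary substitute for Seward's theorem (Lemma~\ref{lem:lines}).

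The ingredients have earlier sources. The dyadic hierarchy is Robinson's, in a form close to the $2$-adic coordinates of Durand, Levin and Shen \cite{DLS,Levin}. The closest earlier construction is that of Aanderaa and Lewis \cite{AL}, explained in \cite{JV}, who store data on the levels of Toeplitz sequences and test them with finite automata. Densities of marked columns in such a hierarchy appear in \cite{HM}. Computing on densities with finite automata is due to Kari \cite{Kari96,Kari07}, and Bartholdi \cite{Bartholdi} carried it to general towers of graphs. Their reductions impose no initial condition, and therefore rely on Hooper's immortality theorem \cite{Hooper}. Our contribution is to run Kari's arithmetic up the levels of the hierarchy, where a first step exists, and to give rules for which this is quickly verified. We have not found this combination in the literature.

\subsubsection*{Open problems}

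The article \cite{BC} also has separate results on sofic subshifts and on groups quasi-isometric to the hyperbolic plane, which we do not reprove. In Section~\ref{sec:questions} we ask whether our construction adapts to the hyperbolic plane.

\section{Preliminaries}

\subsection{Shift spaces and Medvedev degrees}

Let $G$ be a group with a finite symmetric generating set $S$. Its Cayley graph has edges $\{g,gs\}$ with $s\in S$, and $|g|$ denotes word length. A \define{$G$-SFT} is a set
\[ X=\{\omega\in A^G : (\omega(gf))_{f\in F}\in L \text{ for every } g\in G\}, \]
where $A$ and $F\subset G$ are finite and $L\subset A^F$. A $\ZZ^2$-SFT is \define{nearest neighbor} if it is defined by lists of allowed horizontal and vertical pairs of symbols.

We write $m(P)\leq m(Q)$ if a single oracle algorithm turns every element of $Q$ into an element of $P$. The classes of the associated equivalence relation are the \define{Medvedev degrees}. The least one, $0_\M$, is the degree of the sets with a computable element. Algorithms treat a configuration in $A^G$ as the map $S^*\to A$ which it induces on words. This agrees with the definition in \cite{BC}.

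A set $P\subset\{0,1\}^\NN$ is $\Pi_1^0$ if it is defined by a recursively enumerable list of conditions on finitely many coordinates each. Equivalently, it is the set of infinite branches of a decidable tree. The degrees of nonempty $\Pi_1^0$ sets are the \define{$\Pi_1^0$ degrees}.

\begin{observation}\label{obs:upper}
If $G$ is recursively presented, every nonempty $G$-SFT has a $\Pi_1^0$ degree. Indeed, a map $S^*\to A$ represents one of its configurations if and only if it obeys the local rule and agrees on words which are equal in $G$. These conditions can be enumerated.
\end{observation}

\subsection{Counter machines}

A \define{counter machine} with $k$ counters has finitely many states, one of them initial, and finitely many \define{instructions}. An instruction $t$ consists of a source state, a target state, increments $\delta_1(t),\dots,\delta_k(t)\in\{-1,0,1\}$, and a set $Z(t)\subset\{1,\dots,k\}$ of counters required to be zero. A \define{run} is an infinite sequence of instructions $(t_n)_{n\geq0}$ such that:
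\begin{enumerate}
\item the source of $t_0$ is initial, and the source of $t_{n+1}$ is the target of $t_n$;
\item the numbers $c_n(i)=\sum_{j<n}\delta_i(t_j)$ satisfy $c_n(i)\geq0$, with equality whenever $i\in Z(t_n)$.
\end{enumerate}
A counter is tested for being nonzero by decrementing it and incrementing it again. We use the classical fact that every computable function is computed by a deterministic program which increments, decrements and tests finitely many counters \cite[Chapter 11]{Minsky}.

\begin{lemma}\label{lem:machine}
Every $\Pi_1^0$ set $P$ has the same degree as the set of runs of some counter machine.
\end{lemma}

\begin{proof}
Let $P$ be the set of branches of a decidable tree $T$. The machine keeps the code of a binary word $w$, initially empty, and repeats the following. It chooses a bit, appends it to $w$, and decides deterministically whether $w\in T$. If $w\notin T$, it enters a state which is the source of no instruction. The bits chosen along a run form an element of $P$, and an element of $P$ tells us which choices to make in order to compute a run.
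\end{proof}

\subsection{Rules on rows and columns}

A rule on sequences in $A^\ZZ$ is \define{sofic} if the sequences obeying it are the labels of the bi-infinite paths in a finite directed graph with edges labeled by $A$. In other words, it is checked by a finite automaton. Finite conjunctions and disjunctions of sofic rules are sofic.

\begin{lemma}\label{lem:sofic}
Let $W\subset A^{\ZZ^2}$ be defined by a sofic rule on rows, a sofic rule on columns, and a set of symbols allowed at $(x,y)$ which depends only on the parities of $x$ and $y$. There are a nearest neighbor $\ZZ^2$-SFT $Y$ and algorithms which compute
\begin{enumerate}
\item an element of $W$ from any element of $Y$;
\item an element of $Y$ from any element of $W$ whose rows and columns are all periodic, given a period for each of them.
\end{enumerate}
\end{lemma}

\begin{proof}
Decorate each cell with one edge of each of the two graphs, both labeled by the symbol of the cell. Require these edges to form paths along rows and along columns, respectively. Taking the blocks $(2x,2y)+\{0,1\}^2$ as new symbols removes the dependence on parity and yields $Y$. The first algorithm erases the decorations.

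If a sequence of period $p$ labels a bi-infinite path, that path is at the same vertex at two different multiples of $p$. Repeating the portion in between gives a periodic path with the same label. The second algorithm finds such a path for each row and each column by exhaustive search.
\end{proof}

\section{Medvedev degrees of SFTs on the plane}

\subsection{The hierarchy}

Each cell $(x,y)\in\ZZ^2$ carries two symbols $\alpha,\beta\in\{0,1,2,3,\ast\}$. We call $\ast$ \define{blank}; it is neither odd nor even. We impose the following rules.
\begin{enumerate}[label=(H\arabic*)]
\item If $y$ is even, then $\alpha(x,y)$ is not blank.
\item If neither symbol of a cell is blank, then both are odd.
\item In a row, successive non-blank values of $\alpha$ increase by $1$ modulo $4$.
\item In a row, all odd values of $\beta$ are equal.
\item In a row, between any two cells with $\beta=2$ there is a cell where $\alpha$ is not blank.
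\end{enumerate}
We also impose their \define{mirror images}, obtained by exchanging the two axes and exchanging $\alpha$ with $\beta$. The next lemma says that $\alpha$ must look as follows.
\[
\begin{array}{l|ccccccccccccccc}
\text{level of the column}&0&1&0&2&0&1&0&3&0&1&0&2&0&1&0\\ \hline
\text{row of level }0&1&2&3&0&1&2&3&0&1&2&3&0&1&2&3\\
\text{row of level }1&\ast&1&\ast&2&\ast&3&\ast&0&\ast&1&\ast&2&\ast&3&\ast\\
\text{row of level }2&\ast&\ast&\ast&1&\ast&\ast&\ast&2&\ast&\ast&\ast&3&\ast&\ast&\ast
\end{array}
\]

\begin{lemma}\label{lem:hierarchy}
From a configuration obeying these rules one can uniformly compute two chains $R_0\supset R_1\supset\cdots$ and $R'_0\supset R'_1\supset\cdots$, where $R_n$ and $R'_n$ are cosets of $2^n\ZZ$, with the following property. Put $C_n=R_n\setminus R_{n+1}$ and $C'_n=R'_n\setminus R'_{n+1}$. Then $C_0=C'_0=2\ZZ$, and in every row $y\in C'_n$,
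\begin{equation}\label{eq:level}
\alpha(\cdot,y)\text{ is blank outside }R_n,\quad\text{odd on }C_n,\quad 2\text{ on }C_{n+1},\quad 0\text{ on }R_{n+2}.
\end{equation}
The mirror statement holds for $\beta$ in every column $x\in C_n$.
\end{lemma}

\begin{proof}
Let $R_0=R'_0=\ZZ$ and $R_1=R'_1=2\ZZ+1$. Suppose that the chains are defined up to index $n+1$, and that \eqref{eq:level} and its mirror image hold at all levels below $n$.

Let $y\in C'_n$. We claim that $\alpha(x,y)$ is non-blank exactly when $x\in R_n$. For $n=0$ this is (H1), so let $n\geq1$. If $x\notin R_n$, then $x\in C_j$ for some $j<n$. Thus $\beta(x,y)$ is even by induction, and $\alpha(x,y)$ is blank by (H2). If $x\in R_n$, then both columns $x\pm2^{n-1}$ belong to $C_{n-1}$, so by induction they have $\beta=2$ in row $y$. The only element of $R_n$ between them is $x$, and (H5) shows that $\alpha(x,y)$ is not blank. This proves the claim, and its mirror image is proved in the same way.

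By (H2), both symbols are therefore odd on $C_n\times C'_n$. By the mirror image of (H4), the values of $\alpha(\cdot,y)$ on $C_n$ are the same for all $y\in C'_n$. By (H3) they determine its values on $R_n$, which cycle through $0,1,2,3$. Hence the set $R_{n+2}=\{x:\alpha(x,y)=0\}$ does not depend on $y\in C'_n$, it is a coset of $2^{n+2}\ZZ$ contained in $R_{n+1}$, and \eqref{eq:level} holds. We compute it by searching for a $0$ in one row of $C'_n$. Define $R'_{n+2}$ symmetrically.
\end{proof}

\subsection{The computation}

Fix a counter machine with $k$ counters. Call a cell \define{old} if $\alpha$ is odd and \define{new} if $\alpha=2$. These cells, and no others, also carry a \define{record} $(t,u)$, where $t$ is an instruction and $u\subset\{1,\dots,k\}$. Such a cell is \define{$i$-marked} if $i\in u$. We add three rules, this time without mirror images.
\begin{enumerate}[label=(M\arabic*)]
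\item All records in a column are equal.
\item In a record $(t,u)$ at a cell with $x$ even, the source of $t$ is initial and $u=\{1,\dots,k\}$.
\item For each row there are instructions $t,t'$, the source of $t'$ being the target of $t$, such that:
\begin{enumerate}[label=(\alph*)]
\item all old cells carry $t$ and all new cells carry $t'$;
\item for each $i\in Z(t)$, all old cells are $i$-marked;
\item for each $i$, the $i$-marked cells, read from left to right, follow the cycle ``$2^{1+\delta_i(t)}$ old cells, then one new cell''.
\end{enumerate}
\end{enumerate}
In (c) we mean that their types form a finite or infinite block of that periodic sequence. Let $W$ be the set of configurations obeying all the rules of this section.

\begin{lemma}\label{lem:sound}
From an element of $W$ one can uniformly compute a run.
\end{lemma}

\begin{proof}
By \eqref{eq:level}, in a row of $C'_n$ the old cells are those in the columns of $C_n$, and the new cells are those in the columns of $C_{n+1}$. By (M1) and (M3a), every column of $C_n$ has a well-defined record, and these records share an instruction $t_n$. Lemma~\ref{lem:hierarchy} lets us compute $(t_n)_{n\geq0}$, and the conditions on states hold by (M2) and (M3).

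Fix a counter $i$, and let $U_n\subset C_n$ be the set of columns whose record is $i$-marked. By (M3c), with $r=2^{1+\delta_i(t_n)}$, we have
\[ \bigl|\,\#(U_n\cap[0,N))-r\cdot\#(U_{n+1}\cap[0,N))\,\bigr|\leq r\qquad\text{for every }N. \]
As $U_0=2\ZZ$ by (M2), it follows by induction that $U_n$ has density $2^{-n-1-c_n(i)}$. But $U_n$ is contained in $C_n$, which has density $2^{-n-1}$, so $c_n(i)\geq0$. If $i\in Z(t_n)$, then $U_n=C_n$ by (M3b), so $c_n(i)=0$.
\end{proof}

\begin{lemma}\label{lem:complete}
From a run one can uniformly compute an element of $W$ whose rows and columns are periodic, together with a period for each of them.
\end{lemma}

\begin{proof}
Let $\ell(x)$ be the $2$-adic valuation of $5x+1$. We use $5x+1$ because it never vanishes and $5\equiv1\pmod4$. Define
\[
\alpha(x,y)=\begin{cases}(5x+1)/2^{\ell(y)}\bmod 4&\text{if }\ell(x)\geq\ell(y),\\ \ast&\text{otherwise,}\end{cases}
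\qquad\qquad\beta(x,y)=\alpha(y,x).
\]
Consider a row $y$ with $\ell(y)=n$. If $y$ is even then $n=0$, which gives (H1). If neither symbol at $(x,y)$ is blank then $\ell(x)=n$, which gives (H2). The set $\{x:\ell(x)\geq n\}$ is a coset of $2^n\ZZ$, along which $(5x+1)/2^n$ increases in steps of $5$; this is (H3). An odd value of $\beta$ is the odd part of $5y+1$ modulo $4$; this is (H4). Finally, $\beta(x,y)=2$ means that $\ell(x)=n-1$, and then $\ell(x+2^{n-1})\geq n$; this gives (H5). The mirror images hold by symmetry.

Given a run $(t_n)_{n\geq0}$, give the old and new cells of each column $x$ with $\ell(x)=n$ the record
\[ \bigl(t_n,\ \{i: 5x+1\equiv2^n \pmod{2^{n+1+c_n(i)}}\}\bigr). \]
In a row with $\ell(y)=n$, the old cells are those with $\ell(x)=n$ and the new cells are those with $\ell(x)=n+1$. So (M1) and (M3a) hold. When $c_n(i)=0$ the congruence holds for every $x$ with $\ell(x)=n$, which gives (M2) and (M3b). The $i$-marked old cells and the $i$-marked new cells of the row form disjoint arithmetic progressions, of differences $2^{n+1+c_n(i)}$ and $2^{n+2+c_{n+1}(i)}$. The second difference is $2^{1+\delta_i(t_n)}$ times the first, which gives (M3c).

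Since $c_j(i)\leq j$ for all $j$, a row or column with $\ell=n$ has period $2^{2n+3}$.
\end{proof}

We have now recovered Simpson's theorem.

\begin{theorem}\label{thm:plane}
For every nonempty $\Pi_1^0$ set $P$ there is a nonempty nearest neighbor $\ZZ^2$-SFT $Y$ with $m(Y)=m(P)$.
\end{theorem}

\begin{proof}
Build $W$ from the machine of Lemma~\ref{lem:machine}. Rules (H1), (H2) and (M2) concern a single cell and the parities of its coordinates. The other rules are sofic. For (H3), (H4), (H5) and (M1) an automaton remembers the last relevant symbol, and for (M3) it remembers $t$, $t'$ and a position in each of the $k$ cycles. The mirror images are treated likewise. Let $Y$ be given by Lemma~\ref{lem:sofic}. Then $m(Y)\geq m(P)$ by Lemma~\ref{lem:sound}. By Lemma~\ref{lem:complete}, $Y$ is nonempty and $m(Y)\leq m(P)$.
\end{proof}

\section{Transference results}

\subsection{Covers by planes}

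\begin{definition}
A \define{$\ZZ^d$-cover} of a finitely generated group $G$ is a bijection $\varphi\colon I\times\ZZ^d\to G\times J$, with $J$ finite and nonempty, whose steps are bounded. This means that there is a finite set $F\subset G$ such that, whenever $p,q\in\ZZ^d$ are adjacent and $\varphi(i,p)=(g,j)$, we have $\varphi(i,q)\in gF\times J$. The cover is \define{computable} if $G$ has decidable word problem, $I$ is a decidable set, and $\varphi$ is computable.
\end{definition}

The inverse of a computable cover can be computed by exhaustive search. When $J$ is a singleton we omit it, and a cover amounts to a translation-like action. The following construction is that of Jeandel \cite{Jeandel}, used for degrees in \cite{BC}, with several slots over each group element as in \cite{Cohen}.

\begin{proposition}\label{prop:transfer}
Suppose that $G$ has a $\ZZ^2$-cover. For every nonempty $\Pi_1^0$ set $P$ there is a nonempty $G$-SFT $X$ with $m(X)\geq m(P)$. If the cover is computable, then $m(X)=m(P)$, and $\msft{G}$ is the set of all $\Pi_1^0$ degrees.
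\end{proposition}

\begin{proof}
Let $Y\subset A^{\ZZ^2}$ be given by Theorem~\ref{thm:plane}. A configuration on $G$ with alphabet $(A\times(F\times J)^4)^J$ describes a coloring $\chi\colon G\times J\to A$ and four self-maps $\sigma_e$ of $G\times J$, for $e\in\{\pm e_1,\pm e_2\}$. Here an entry $(f,j')$ stored at $(g,j)$ means that the corresponding map sends $(g,j)$ to $(gf,j')$. Define $X$ by requiring, for all $v\in G\times J$ and all $e$, that
\[ \sigma_{-e}\sigma_ev=v,\qquad\sigma_{e_1}\sigma_{e_2}v=\sigma_{e_2}\sigma_{e_1}v,\qquad(\chi(v),\chi(\sigma_ev))\text{ is allowed in $Y$ in direction }e. \]
These conditions are local, so $X$ is an SFT.

In an element of $X$ the four maps generate an action $(\sigma_p)_{p\in\ZZ^2}$. For a fixed $v$, the configuration $p\mapsto\chi(\sigma_pv)$ lies in $Y$, and we compute it by following the maps. Hence $m(X)\geq m(Y)$.

Conversely, given $\omega\in Y$, the formulas $\chi(\varphi(i,p))=\omega(p)$ and $\sigma_e\varphi(i,p)=\varphi(i,p+e)$ define an element of $X$. If the cover is computable, this element is uniformly computable from $\omega$, so $m(X)\leq m(Y)$. The last assertion follows from Observation~\ref{obs:upper}.
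\end{proof}

\subsection{Covers by lines}

The next lemma is needed only for direct products. It is a weak form of the theorems of Seward \cite{Seward} and Carrasco-Vargas \cite{Carrasco}, and like them we argue according to the number of ends. The proof is short because a line may visit a vertex several times.

\begin{lemma}\label{lem:lines}
Every infinite finitely generated group $H$ has a $\ZZ$-cover. If $H$ has decidable word problem, it has a computable one.
\end{lemma}

\begin{proof}
We work in the Cayley graph. Let $\partial B$ be the set of vertices outside $B$ with a neighbor in $B$, with the convention $\partial\varnothing=\{1\}$.

\emph{Suppose first that the complement of every finite set has only one infinite component.} Let $B_0=\varnothing$. Given a finite set $B_n$ with connected complement, choose a finite connected set $E_n$ with $\partial B_n\subset E_n\subset H\setminus B_n$, such that $B_{n+1}=B_n\cup E_n$ has connected complement. To see that one exists, join the vertices of $\partial B_n$ by paths outside $B_n$, and add the finite components of what is left. With decidable word problem one can be found by search, since connectedness of $H\setminus B_{n+1}$ is witnessed by finitely many paths joining the vertices of $\partial B_{n+1}$.

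The sets $E_n$ partition $H$, and for each $n$ we can choose an edge from $E_n$ to $E_{n+1}$. Start at $1\in E_0$. On entering $E_n$, walk around a spanning tree of $E_n$, follow a simple path in $E_n$ to the chosen edge, and cross it. Every vertex is visited at least once and at most $|S|+2$ times, and by pausing we make this number exactly $|S|+2$. Extend the resulting walk $w\colon\NN\to H$ to $\ZZ$ by $w(-1-n)=w(n)$. Numbering the $2|S|+4$ visits to each vertex gives the cover.

\emph{Otherwise there is a ball $B$ centered at $1$ whose complement has two infinite components $U$ and $V$.} Choose $g,h$ with $gB\subset U$ and $hB\subset V$. The set $H\setminus U$ is connected and misses $gB$, so it meets at most one of $gU$ and $gV$. Thus one of these two lies in $U$. Likewise, one of $hU$ and $hV$ lies in $V$. If $gU\subset U$, put $a=g$. Failing that, if $hV\subset V$, put $a=h$ and exchange the names of $U$ and $V$. In the remaining case $hU\subset V$ and $gV\subset U$, and we put $a=gh$. In all cases $a(U\cup B)\subset U$.

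Every vertex within distance $1$ of $a^jU$ lies in $a^j(U\cup B)\subset a^{j-1}U$. For $n\geq1$ we have $a^n\in a^{n-1}U$, so the ball of radius $n-1$ around $a^n$ lies in $U$ and misses $1$. Hence $|a^n|\geq n$. It follows that $(i,n)\mapsto ia^n$ is a cover, where $i$ ranges over the shortlex least representatives of the left cosets of $\langle a\rangle$. An element $b$ belongs to $\langle a\rangle$ if and only if $b=a^n$ for some $|n|\leq|b|$, so this set of representatives is decidable when the word problem is.
\end{proof}

\section{Medvedev degrees of SFTs on classes of groups}

\subsection{Virtually polycyclic groups}

Every virtually polycyclic group $G$ has a series $1=G_0\lhd G_1\lhd\dots\lhd G_h$ with $G_j/G_{j-1}\cong\ZZ$ and $G_h$ of finite index in $G$ \cite[Chapter 1]{Segal}. In particular $G$ is finitely presented. Choose $a_j\in G_j$ generating $G_j/G_{j-1}$, and a set $T$ of representatives for the left cosets of $G_h$. Each element of $G$ has a unique expression
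\begin{equation}\label{eq:normal}
t\,a_h^{n_h}\cdots a_2^{n_2}a_1^{n_1},\qquad t\in T,\quad n_j\in\ZZ.
\end{equation}
It can be found by enumerating the consequences of the relations, so $G$ has decidable word problem.

\begin{theorem}\label{thm:polycyclic}
For a virtually polycyclic group $G$, the set $\msft{G}$ equals
\begin{enumerate}
\item $\{0_\M\}$, if $G$ is virtually cyclic;
\item the set of all $\Pi_1^0$ degrees, otherwise.
\end{enumerate}
\end{theorem}

\begin{proof}
If $G$ is finite, every configuration is computable. Suppose that $G$ has an infinite cyclic subgroup $\langle a\rangle$ of finite index, and let $D$ be a set of representatives for its right cosets. Identify $\omega\in A^G$ with the sequence $n\mapsto(\omega(a^nd))_{d\in D}$. A local rule with support $F$ becomes a list of allowed blocks of length $2r+1$, where $r$ satisfies $DF\subset\{a^j:|j|\leq r\}D$. In any allowed sequence some block of this length occurs twice. Repeating the stretch from one occurrence to the other gives an allowed periodic sequence, and hence a computable configuration.

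If $G$ is not virtually cyclic, then $h\geq2$. Conjugation by $a_2$ acts on $G_1\cong\ZZ$ as $\pm1$, so $a_2^2$ commutes with $a_1$. By \eqref{eq:normal}, the map
\[ \bigl((t,n_h,\dots,n_3,\varepsilon),(x,y)\bigr)\longmapsto t\,a_h^{n_h}\cdots a_3^{n_3}\,a_2^{\varepsilon+2y}a_1^{x},\qquad\varepsilon\in\{0,1\}, \]
is a computable bijection onto $G$. Its steps are right multiplications by $a_1^{\pm1}$ and $a_2^{\pm2}$, so it is a computable $\ZZ^2$-cover. Apply Proposition~\ref{prop:transfer}.
\end{proof}

\subsection{Direct products of groups}

Recall that there is a greatest $\Pi_1^0$ degree, and that it is nonzero (see \cite{Hinman}).

\begin{theorem}\label{thm:products}
Let $H$ and $K$ be infinite finitely generated groups, and let $G$ contain $H\times K$ as a subgroup of finite index.
\begin{enumerate}
\item $\msft{G}$ contains a nonzero degree.
\item If $G$ is recursively presented, $\msft{G}$ contains the greatest $\Pi_1^0$ degree.
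\item If $G$ has decidable word problem, $\msft{G}$ is the set of all $\Pi_1^0$ degrees.
\end{enumerate}
\end{theorem}

\begin{proof}
The product of the $\ZZ$-covers of $H$ and $K$ from Lemma~\ref{lem:lines} is a $\ZZ^2$-cover of $H\times K$. Its left translates by finitely many coset representatives form a $\ZZ^2$-cover of $G$. Proposition~\ref{prop:transfer}, applied to a set $P$ of greatest $\Pi_1^0$ degree, gives the first item. Together with Observation~\ref{obs:upper} it gives the second. If $G$ has decidable word problem, then so do $H$ and $K$. The cover can then be taken computable, and the third item follows.
\end{proof}

\begin{corollary}\label{cor:branch}
The three conclusions of Theorem~\ref{thm:products} hold for every infinite finitely generated branch group $G$.
\end{corollary}

\begin{proof}
By the definition of a branch group \cite{BGS}, some finite index subgroup of $G$ is a direct product of finitely many, and at least two, isomorphic groups. These are infinite and finitely generated because $G$ is.
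\end{proof}

\section{Further remarks and questions}\label{sec:questions}

\subsection{The domino problem}

The SFT $Y$ in the proof of Theorem~\ref{thm:plane} can be computed from any counter machine, and it is nonempty exactly when the machine has a run. For a deterministic machine this means that it does not halt. So the same argument proves Berger's theorem that the domino problem on $\ZZ^2$ is undecidable \cite{Berger}.

\subsection{The hyperbolic plane}

Barbieri, Carrasco-Vargas and Toussaint \cite{BCT} recently showed that SFTs on cocompact Fuchsian groups attain all $\Pi_1^0$ degrees, by drawing synchronized space-time diagrams in a hyperbolic version of Robinson's tiling. Our computation asks less of the hierarchy. It needs only a first level, and a finite automaton comparing each level with the next.

\begin{question}
Is there a comparably short version of Lemma~\ref{lem:hierarchy} for the hyperbolic plane, in which horocycles play the role of columns?
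\end{question}

\begin{thebibliography}{99}
\small
\bibitem{AL} S.~Aanderaa and H.~R. Lewis. Linear sampling and the $\forall\exists\forall$ case of the decision problem. \emph{J. Symbolic Logic} 39 (1974), 519--548.
\bibitem{BC} S.~Barbieri and N.~Carrasco-Vargas. Medvedev degrees of subshifts on groups. arXiv:2406.12777.
\bibitem{BCT} S.~Barbieri, N.~Carrasco-Vargas and P.~Toussaint. Medvedev degrees of SFTs on cocompact Fuchsian groups. arXiv:2609.04353.
\bibitem{Bartholdi} L.~Bartholdi. The domino problem for hyperbolic groups. arXiv:2305.06952.
\bibitem{BGS} L.~Bartholdi, R.~I. Grigorchuk and Z.~\v{S}uni\'{c}. Branch groups. In \emph{Handbook of Algebra}, vol.~3, North-Holland, 2003, 989--1112.
\bibitem{Berger} R.~Berger. The undecidability of the domino problem. \emph{Mem. Amer. Math. Soc.} 66 (1966).
\bibitem{CGPV} A.~Callard, P.~Guillon, L.~Paviet Salomon and P.~Vanier. Pimp my fixpoint: sofic realization of multidimensional substitution-based shift spaces. arXiv:2609.28207.
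\bibitem{Carrasco} N.~Carrasco-Vargas. Translation-like actions by $\ZZ$, the subgroup membership problem, and Medvedev degrees of effective subshifts. \emph{Groups Geom. Dyn.} 20 (2026), 307--340.
\bibitem{Cohen} D.~B. Cohen. The large scale geometry of strongly aperiodic subshifts of finite type. \emph{Adv. Math.} 308 (2017), 599--626.
\bibitem{DLS} B.~Durand, L.~Levin and A.~Shen. Local rules and global order, or aperiodic tilings. \emph{Math. Intelligencer} 27 (2005), 64--68.
\bibitem{DRS} B.~Durand, A.~Romashchenko and A.~Shen. Fixed-point tile sets and their applications. \emph{J. Comput. System Sci.} 78 (2012), 731--764.
\bibitem{Hanf} W.~Hanf. Nonrecursive tilings of the plane I. \emph{J. Symbolic Logic} 39 (1974), 283--285.
\bibitem{Hinman} P.~G. Hinman. A survey of Mu\v{c}nik and Medvedev degrees. \emph{Bull. Symbolic Logic} 18 (2012), 161--229.
\bibitem{HM} M.~Hochman and T.~Meyerovitch. A characterization of the entropies of multidimensional shifts of finite type. \emph{Ann. of Math.} 171 (2010), 2011--2038.
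\bibitem{Hooper} P.~K. Hooper. The undecidability of the Turing machine immortality problem. \emph{J. Symbolic Logic} 31 (1966), 219--234.
\bibitem{Jeandel} E.~Jeandel. Translation-like actions and aperiodic subshifts on groups. arXiv:1508.06419.
\bibitem{JV} E.~Jeandel and P.~Vanier. The undecidability of the domino problem. In \emph{Substitution and Tiling Dynamics}, Lecture Notes in Math. 2273, Springer, 2020, 293--357.
\bibitem{Kari96} J.~Kari. A small aperiodic set of Wang tiles. \emph{Discrete Math.} 160 (1996), 259--264.
\bibitem{Kari07} J.~Kari. The tiling problem revisited. In \emph{Machines, Computations, and Universality}, Lecture Notes in Comput. Sci. 4664, Springer, 2007, 72--79.
\bibitem{Levin} L.~A. Levin. Aperiodic tilings: breaking translational symmetry. \emph{Comput. J.} 48 (2005), 642--645.
\bibitem{Minsky} M.~L. Minsky. \emph{Computation: Finite and Infinite Machines}. Prentice-Hall, 1967.
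\bibitem{Myers} D.~Myers. Nonrecursive tilings of the plane II. \emph{J. Symbolic Logic} 39 (1974), 286--294.
\bibitem{Robinson} R.~M. Robinson. Undecidability and nonperiodicity for tilings of the plane. \emph{Invent. Math.} 12 (1971), 177--209.
\bibitem{Segal} D.~Segal. \emph{Polycyclic Groups}. Cambridge University Press, 1983.
\bibitem{Seward} B.~Seward. Burnside's Problem, spanning trees and tilings. \emph{Geom. Topol.} 18 (2014), 179--236.
\bibitem{Simpson} S.~G. Simpson. Medvedev degrees of two-dimensional subshifts of finite type. \emph{Ergodic Theory Dynam. Systems} 34 (2014), 679--688.
\end{thebibliography}

\end{document}
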